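\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Two-sided projective conditions]{A central limit theorem and maximal inequalities for Markov chains under two-sided projective conditions, and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partial sums $S_n$ of an additive functional of a stationary ergodic Markov chain $(\xi_t)$ satisfy the central limit theorem whenever
$$\sum_{k\ge0}2^{-k}\,\|\E(S_{2^k}|\xi_0)\|_2\,\|\E(S_{2^k}|\xi_{2^k})\|_2<\infty .$$
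No reversibility, irreducibility or moment of order higher than $2$ is assumed. The result contains the central limit theorems of Maxwell--Woodroofe, Kipnis--Varadhan and Gordin--Lif\v{s}ic. It also answers the question whether $f\in\sqrt{I-Q}\,\Lb^2\cap\sqrt{I-Q^*}\,\Lb^2$ is sufficient for an arbitrary transition operator $Q$. The proof rests on a new inequality for sums of squares of blocks and on dyadic induction. We also obtain a Burkholder-type maximal inequality in terms of the same products. An example shows that the $H_{-1}$ condition, the other natural extension of the Kipnis--Varadhan condition, does not imply the central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\xi_t)$ be a stationary ergodic Markov chain with transition operator $Q$, and let $S_n=f(\xi_1)+\dots+f(\xi_n)$, with $f$ centered and square integrable. Two projective conditions for the central limit theorem (CLT) are classical. The first one,
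\begin{equation}\label{MW}
\sum_{n\ge1}n^{-3/2}\|\E(S_n|\xi_0)\|_2<\infty ,
\end{equation}
is sufficient for every chain [Maxwell and Woodroofe (2000)]. The second one,
\begin{equation}\label{fwd}
\sum_{n\ge1}n^{-2}\|\E(S_n|\xi_0)\|_2^2<\infty ,
\end{equation}
is weaker. It is sufficient when $Q$ is self-adjoint [Kipnis and Varadhan (1986)], and then it just says that $\E(S_n^2)/n$ is bounded. It is also sufficient when $Q$ is normal [Gordin and Lif\v{s}ic (1981), Derriennic and Lin (2001)]. It is not sufficient in general; see Dedecker (2015).

For a normal operator, (\ref{fwd}) is equivalent to its time reversal
\begin{equation}\label{bwd}
\sum_{n\ge1}n^{-2}\|\E(S_n|\xi_n)\|_2^2<\infty .
\end{equation}
One may therefore ask whether (\ref{fwd}) and (\ref{bwd}) together imply the CLT for every chain. This question is raised in Peligrad (2020b), where two-sided conditions of this kind are shown to make $\E(S_n^2)/n$ converge. Its version with square roots, quoted in the abstract, is attributed to M.~Lin. The closest results known to us give the CLT with the random centering $\E(S_n|\xi_0,\xi_n)$, or under a condition on this larger conditional expectation, or when the two-sided tail $\sigma$-field is trivial [Peligrad (2020a, 2020b, 2023)]. To our knowledge the question has remained open.

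Our starting point is the work of Merlev\`ede and Peligrad (2013). They prove Rosenthal-type inequalities by dyadic induction, and they sharpen them by conditioning on the future as well as on the past. In their bounds the forward and the backward terms are added. We show that for Markov chains these terms can be multiplied, and that the product governs the limit law even when only second moments exist.

\begin{notation}\label{not}
Let $(\xi_t)_{t\in\mathbb Z}$ be a stationary Markov chain, realized on its path space with shift $T$. Put $\F_t=\sigma(\xi_s,s\le t)$ and $\G_t=\sigma(\xi_s,s\ge t)$. These $\sigma$-fields are conditionally independent given $\xi_t$. Let $X_t=f(\xi_{t-1},\xi_t)$ be real valued and square integrable, and $S_n=X_1+\dots+X_n$. For $k\ge0$ and $p\ge2$, set
$$a_{k,p}=2^{-k/2}\|\E(S_{2^k}|\xi_{2^k})\|_p,\qquad b_{k,p}=2^{-k/2}\|\E(S_{2^k}|\xi_0)\|_p ,$$
and write $a_k=a_{k,2}$, $b_k=b_{k,2}$. Time reversal preserves this setting and exchanges $a_{k,p}$ and $b_{k,p}$. We write $A\ll B$ when $A\le CB$ for a numerical constant $C$. In statements about $\Lb^p$, the constant may depend on $p$.
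\end{notation}

Our main result, Theorem \ref{clt}, states that an ergodic chain satisfies the CLT as soon as
\begin{equation}\label{prod}
\sum_{k\ge0}a_kb_k<\infty .
\end{equation}
Condition (\ref{prod}) follows from (\ref{MW}). It also follows from (\ref{fwd}) and (\ref{bwd}), so the answer to the question above is positive. For $p>2$ we prove in addition that
\begin{equation}\label{burk}
\Big\|\max_{1\le j\le2^r}|S_j|\Big\|_p\ll2^{r/2}\Big(\|X_1\|_p+\Big(\sum_{k=0}^{r-1}a_{k,p}b_{k,p}\Big)^{1/2}\Big).
\end{equation}
This contains, up to the constant, the Burkholder-type inequality of Peligrad, Utev and Wu (2007) for $p>2$.

The classical proofs show that a sequence of approximating martingale differences converges in $\Lb^2$. We do not prove such a convergence. We show instead that the average of the squared block sums concentrates. The difficulty is that, with only two moments, part of the variance might move to rare events as the blocks grow. We measure this by the mean of the square root of the average. This mean may decrease when blocks are merged, but it increases when more blocks are averaged, and the gain pays for the loss.

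Section \ref{sec2} contains the inequality that compares this gain and this loss. The CLT and inequality (\ref{burk}) are proved in Section \ref{sec3}. Section \ref{sec4} derives the classical criteria and gives two examples. The first shows that the $H_{-1}$ condition does not imply the CLT. The second shows that (\ref{prod}) does not imply the functional CLT. Technical lemmas are collected in the Appendix.

\section{An inequality for sums of squares of blocks}\label{sec2}

For integers $0\le k\le m$, let
$$V_{k,m}=2^{-m}\sum_{i=1}^{2^{m-k}}\big(S_{i2^k}-S_{(i-1)2^k}\big)^2,\qquad\Phi_k(m)=\E\sqrt{1+V_{k,m}} .$$
Put $\Phi_k(m)=0$ for $m<k$, and $\Delta_k(m)=\Phi_k(m+1)-\Phi_k(m)$. By concavity and stationarity, $\Delta_k(m)\ge0$. In this section we assume that
$$\Lambda=\sup_{k\ge0}\big(1+2^{-k}\E S_{2^k}^2\big)^{1/2}<\infty .$$
Then $\Phi_k(m)\le\Lambda$ for all $k$ and $m$. Ergodicity is not needed here.

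\begin{proposition}\label{key}
Let $\theta=3/4$. For all integers $k\ge0$, $h\ge1$ and $m\ge k+h$,
\begin{equation}\label{keyineq}
\Phi_k(m)-\Phi_{k+h}(m)\ll4^ha_kb_k+\Lambda\theta^{m-k-h}+\sum_{j=k}^m\theta^{m-j}\Delta_k(j).
\end{equation}
\end{proposition}

It is essential that the factor of the last sum does not depend on $h$. This allows that sum to be removed.

\begin{corollary}\label{iter}
There is a numerical integer $h\ge1$ with the following property. If $0\le k_0\le m_0$, $k_0\le k\le m$, and $h$ divides $k-k_0$, then
$$\Phi_{k_0}(m_0)-\Phi_k(m)\ll\sum_{j\ge k_0}a_jb_j+\Lambda\big(e^{-(m-k)/(2h)}+e^{-(m-2m_0)/(2h)}\big).$$
\end{corollary}

\begin{proof}[Proof of Proposition \ref{key}]
Time reversal changes neither the $\Phi_k(m)$ nor $\Lambda$, so we may assume that $b_k\le a_k$. Put $L=2^h$, $\nu=2^{m-k}$, $\Delta=\Delta_k(m)$ and, for $i\in\mathbb Z$,
$$y_i=2^{-m/2}\sum_{(i-1)2^k<t\le i2^k}X_t,\qquad\E_i=\E(\,\cdot\,|\F_{i2^k}),\qquad\mathcal H_i=\G_{i2^k}.$$
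Vectors are indexed by $1,\dots,\nu$, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are Euclidean. Cut $\{1,\dots,\nu\}$ into consecutive groups $J$ of $L$ indices. For a vector $z$, write
$$\bar z=\Big(\sum_{i\in J}z_i\Big)_J,\qquad r(z)=(1+|z|^2)^{1/2}.$$
The function $r$ is $1$-Lipschitz. We have $\Phi_k(m)=\E r(y)$ and $\Phi_{k+h}(m)=\E r(\bar y)$.

Let $R=r(y)$. Let $R_-$ and $R_+$ be the same quantity formed from $(y_i)_{-\nu<i\le0}$ and from $(y_i)_{\nu<i\le2\nu}$. All three are at least $1$. Moreover $R_-$ is $\F_0$-measurable and $R_+$ is $\mathcal H_\nu$-measurable. With $\delta(x,x')=(x-x')^2/(x+x')$, set
$$D=\delta(R_-,R)+\delta(R,R_+)+\delta(R_-,R_+).$$
Items (1) and (2) of Lemma \ref{elem} give
\begin{equation}\label{D}
\E D\ll\Delta,\qquad R\,\one_{R>2R_-}\le6D .
\end{equation}
Finally let $\beta_i=\E_{i-1}y_i$ and $\alpha_i=\E(y_i|\mathcal H_i)$. By the Markov property, $\beta_i$ is a function of $\xi_{(i-1)2^k}$, and
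$$\E|\beta|^2=b_k^2,\qquad\E|\alpha|^2=a_k^2 .$$

\emph{Step 1. Stopping.} We use a decomposition in the manner of Davis (1970). Let $\tau$ be the first $i\in\{1,\dots,\nu\}$ such that $1+y_1^2+\dots+y_i^2>4R_-^2$, with $\tau=\infty$ if there is none. Thus $\{\tau<\infty\}=\{R>2R_-\}$. Put
$$u_i=y_i\one_{i<\tau},\qquad c_i=\E_{i-1}(y_i\one_{\tau=i}),\qquad d_i=u_i-\E_{i-1}u_i,\qquad z_i=d_i+\beta_i .$$
Then $r(u)\le2R_-$ and $\E_{i-1}u_i=\beta_i\one_{i\le\tau}-c_i$. Hence
\begin{equation}\label{close}
|d-u|\le|\beta|+|c|,\qquad|z-u|\le|\beta|+|c| .
\end{equation}
By (\ref{D}), $\E\sum_i|c_i|\le\E(R\one_{\tau<\infty})\ll\Delta$. Since $|c_i|\le|\beta_i|+2R_-$, we have $|c|^2\le|\beta|^2+4R_-\sum_i|c_i|$. Therefore
\begin{equation}\label{c}
\E(|c|^2/R_-)\ll\Delta+b_k^2 .
\end{equation}

The variables $e_i=y_i-z_i=y_i\one_{i\ge\tau}-\beta_i\one_{i>\tau}-c_i$ are martingale differences, and
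$$|e|\le(R+|\beta|)\one_{\tau<\infty}+\sum_i|c_i|\le2R\one_{\tau<\infty}+|\beta|^2+\sum_i|c_i| .$$
So $\E|e|\ll\Delta+b_k^2$. Attach an independent random sign to each group $J$. Khintchine's inequality and Lemma \ref{mart}(1) with $q=1$ then give $\E|\bar e|\ll\E|e|$, with a constant that does not depend on $L$.

Apply the identity $x=\big(R_-^2+x^2-(x-R_-)^2\big)/(2R_-)$ to $x=r(z)$ and to $x=r(\bar z)$. We obtain
\begin{equation}\label{split}
\Phi_k(m)-\Phi_{k+h}(m)\ll\Delta+b_k^2+|A|+B,
\end{equation}
where
$$A=\E\frac{|\bar z|^2-|z|^2}{2R_-},\qquad B=\E\frac{(r(\bar z)-R_-)^2}{R_-} .$$

\emph{Step 2. The term $A$.} Let $\rho_i$ be the sum of the $\beta_j$ over the indices $j>i$ in the group of $i$. Then $|\rho|\le L|\beta|$, and $\rho_i$ is $\mathcal H_i$-measurable. Since $\E_{j-1}z_j=\beta_j$, we have $A=\E(\langle z,\rho\rangle/R_-)$. By (\ref{close}) and (\ref{c}),
$$\E\frac{|\langle z-u,\rho\rangle|}{R_-}\le\E|\rho|^2+\E\frac{|z-u|^2}{R_-}\ll\Delta+L^2b_k^2 .$$
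We now truncate $\rho$, reading time backwards. Let
$$\rho_i'=\rho_i\one\{\rho_i^2+\dots+\rho_\nu^2\le1\}.$$
This variable is still $\mathcal H_i$-measurable. We have $|\rho'|\le\min(1,|\rho|)$ and $|\rho-\rho'|\le|\rho|\one_{|\rho|>1}\le|\rho|^2$. Write
$$\frac{\langle u,\rho\rangle}{R_-}=\frac{\langle u,\rho-\rho'\rangle}{R_-}+\Big\langle\frac u{R_-}-\frac y{R_+},\rho'\Big\rangle+\frac{\langle y,\rho'\rangle}{R_+} .$$
The first term is at most $2|\rho|^2$ in absolute value.

For the second term, consider the event $\{R\le2R_-,\ R_-\le2R_+\}$. On this event $u=y$, and Lemma \ref{elem}(2) gives
$$|u/R_--y/R_+|\le2|R_+-R_-|/R_+\le2\sqrt{3D}.$$
So the second term is at most $3D+|\rho|^2$ in absolute value. Off this event it is at most $2+R\le3R$, and there $R\le12D$ by the same lemma.

In the third term, $\rho_i'/R_+$ is $\mathcal H_i$-measurable. Its expectation therefore equals $\E(\langle\alpha,\rho'\rangle/R_+)$, which is at most $La_kb_k$ in absolute value. Altogether,
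\begin{equation}\label{A}
|A|\ll\Delta+L^2b_k^2+La_kb_k .
\end{equation}

\emph{Step 3. The term $B$.} We have $|r(\bar z)-r(\bar d)|\le\sqrt L\,|\beta|$ and $r(\bar d)^2=r(d)^2+M$, where
$$M=\sum_JM_J,\qquad M_J=\Big(\sum_{i\in J}d_i\Big)^2-\sum_{i\in J}d_i^2 .$$
By Lemma \ref{elem}(3) and (\ref{close}),
$$|r(\bar z)-R_-|\ll|r(u)-R_-|+\sqrt L\,|\beta|+|c|+|M|/R_- .$$
Moreover $(r(u)-R_-)^2/R_-\le3D$. If $\tau=\infty$, this is Lemma \ref{elem}(2). If $\tau<\infty$, the left side is at most $R_-\le R/2$, and (\ref{D}) applies. Hence
$$B\ll\Delta+Lb_k^2+\E(M^2/R_-^3).$$

The $M_J/R_-^{3/2}$ are square integrable martingale differences. Apply Lemma \ref{mart}(1) with $q=4$ to the $d_i/R_-^{3/4}$. Then use $d_i^2\le2u_i^2+2\E_{i-1}u_i^2$ and Lemma \ref{mart}(2). This gives
$$\E\frac{M^2}{R_-^3}\ll\E\Big(R_-^{-3}\sum_J\Big(\sum_{i\in J}u_i^2\Big)^2\Big).$$
On $\{R>2R_-\}$ the variable under the last expectation is at most $16R_-\le48D$. On the complement it is at most $8\pi_m$, where
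$$\pi_m=R^{-3}\sum_J\Big(\sum_{i\in J}y_i^2\Big)^2\le R .$$
We conclude that
\begin{equation}\label{B}
B\ll\Delta+Lb_k^2+\E\pi_m .
\end{equation}

\emph{Step 4. The term $\E\pi_m$.} Keep $k$ and $h$ fixed, and define $\pi_j$ in the same way for every $j\ge k+h$. Split $(0,2^{j+1}]$ into its two halves. Let $(R',\pi')$ and $(R'',\pi'')$ be the quantities attached to these halves, and let $\tilde R^2=(R'^2+R''^2)/2$. Then
$$\pi_{j+1}=\tfrac14(R'/\tilde R)^3\pi'+\tfrac14(R''/\tilde R)^3\pi'',\qquad\pi_{j+1}\le\tilde R .$$
If $4/5\le R'/R''\le5/4$, both cubes are at most $(50/41)^{3/2}<3/2$. Otherwise $\tilde R\le\max(R',R'')\le50\,\delta(R',R'')$. By Lemma \ref{elem}(1),
$$\E\pi_{j+1}\le\theta\,\E\pi_j+250\,\Delta_k(j).$$
Since $\E\pi_{k+h}\le\Lambda$, it follows that
$$\E\pi_m\ll\Lambda\theta^{m-k-h}+\sum_{j=k+h}^{m-1}\theta^{m-j}\Delta_k(j).$$
Together with (\ref{split}), (\ref{A}), (\ref{B}) and $b_k\le a_k$, this proves (\ref{keyineq}).
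\end{proof}

\begin{proof}[Proof of Corollary \ref{iter}]
We average (\ref{keyineq}) over $m$ with slowly varying weights. Let $h\ge7$ and $F(x)=1/(1+e^{x/h})$. For real $\mu$, define
$$w_\mu(j)=F(j-1-\mu)-F(j-\mu),\qquad\Psi_k(\mu)=\sum_{j\in\mathbb Z}w_\mu(j)\Phi_k(j)=\sum_{j\in\mathbb Z}F(j-\mu)\Delta_k(j).$$
The weights $w_\mu(j)$ add up to $1$. The quantity $-hF'(x)$ lies between $\frac14e^{-|x|/h}$ and $e^{-|x|/h}$. Hence $w_\mu(j)\le(e/h)e^{-|j-\mu|/h}$, and
\begin{equation}\label{gain}
\Psi_k(\mu)-\Psi_k(\mu-h/2)\ge\frac{\mathcal D}{14},\qquad\text{where }\mathcal D=\sum_{j\in\mathbb Z}e^{-|j-\mu|/h}\Delta_k(j).
\end{equation}

If $\theta^{m-k-h}$ is replaced by $\theta^{(m-k-h)_+}$, inequality (\ref{keyineq}) holds for every $m\in\mathbb Z$, because its left side never exceeds $\Lambda$. Since $h\ge7$, we have $\theta e^{1/h}\le0.9$ and $\theta\le e^{-2/h}$. Multiplying by $w_\mu(m)$ and summing over $m$, we get
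$$\Psi_k(\mu)-\Psi_{k+h}(\mu)\le C_0\big(4^ha_kb_k+\Lambda e^{-(\mu-k)/h}+\mathcal D/h\big),$$
where $C_0$ is numerical and does not depend on $h$. Fix $h\ge\max(7,14C_0)$. By (\ref{gain}),
\begin{equation}\label{step}
\Psi_k(\mu-h/2)-\Psi_{k+h}(\mu)\ll a_kb_k+\Lambda e^{-(\mu-k)/h}.
\end{equation}

Now let $k_0,m_0,k,m$ be as in the statement. Apply (\ref{step}) at the levels $j=k_0,k_0+h,\dots,k-h$, with $\mu=(j+h+m)/2$, and add the results:
$$\Psi_{k_0}\Big(\frac{k_0+m}2\Big)-\Psi_k\Big(\frac{k+m}2\Big)\ll\sum_{j\ge k_0}a_jb_j+\Lambda e^{-(m-k)/(2h)}.$$
Each $\Phi_j$ is nondecreasing and takes its values in $[0,\Lambda]$. Therefore, for every $\mu$,
$$\Psi_{k_0}(\mu)\ge\Phi_{k_0}(m_0)-\Lambda e^{-(\mu-m_0)/h},\qquad\Psi_k(\mu)\le\Phi_k(m)+\Lambda e^{-(m-\mu)/h}.$$
The corollary follows.
\end{proof}

\section{Limit theorems and moment inequalities under two-sided projective conditions}\label{sec3}

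\subsection{The central limit theorem}

We denote by $W$ a standard Brownian motion.

\begin{theorem}\label{clt}
In the setting of Notation \ref{not}, assume that the chain is ergodic and that (\ref{prod}) holds. Then there is a constant $\sigma\ge0$ with the following properties.
\begin{enumerate}
\item $\|V_{k,m}-\sigma^2\|_1\to0$ as $k\to\infty$ and $m-k\to\infty$.
\item $\E(S_n^2)/n\to\sigma^2$, and the finite-dimensional distributions of the process $(n^{-1/2}S_{[nt]})_{0\le t\le1}$ converge to those of $\sigma W$. In particular $S_n/\sqrt n$ converges in law to $N(0,\sigma^2)$.
\item If in addition $b_k\to0$, then for every bounded continuous function $g$,
$$\big\|\E\big(g(S_n/\sqrt n)\,|\,\F_0\big)-\E g(\sigma W_1)\big\|_1\to0 .$$
\end{enumerate}
\end{theorem}

\begin{remark}
For reversible chains, (\ref{prod}) is equivalent to (\ref{fwd}), hence to the boundedness of $\E(S_n^2)/n$. In that case it is necessary for item (2). Item (1) says that the batch means estimator of $\sigma^2$, with dyadic sizes, is consistent as soon as the length and the number of the batches tend to infinity.
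\end{remark}

\begin{proof}[Proof of Theorem \ref{clt}]
Let $v_k$ and $\sigma^2$ be given by Lemma \ref{var}. That lemma shows that $\Lambda<\infty$ and that $\sup_n\E(S_n^2)/n<\infty$.

We start with item (1). By the ergodic theorem for $T^{2^{k_0}}$, we have $V_{k_0,m_0}\to v_{k_0}$ in $\Lb^1$ as $m_0\to\infty$. Hence $\Phi_{k_0}(m_0)\to\E\sqrt{1+v_{k_0}}$. Fix an integer $\kappa\ge0$. Every large $k$ is congruent modulo $h$ to some $k_0\in[\kappa,\kappa+h)$. In Corollary \ref{iter}, let first $k$ and $m-k$ tend to infinity, then $m_0$, and then $\kappa$. Since $v_{k_0}\to\sigma^2$ in $\Lb^1$, we obtain
$$\liminf_{k,\,m-k\to\infty}\Phi_k(m)\ge\sqrt{1+\sigma^2}.$$
On the other hand $\E V_{k,m}=\E v_k\to\sigma^2$. Consequently
$$\E\big(\sqrt{1+V_{k,m}}-\sqrt{1+\sigma^2}\big)^2=2+\E V_{k,m}+\sigma^2-2\sqrt{1+\sigma^2}\,\Phi_k(m)\longrightarrow0 .$$
Item (1) follows by the Cauchy--Schwarz inequality.

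We turn to item (2). By (\ref{prod}), $\varepsilon_k=\min(a_k,b_k)$ tends to $0$. Letting $n/2^k$ tend to infinity slowly enough, we can choose $k=k(n)$ and $m=m(n)$ such that
$$k\to\infty,\qquad m-k\to\infty,\qquad2^m/n\to0,\qquad\varepsilon_k\,n/2^k\to0 .$$
Let $\nu=2^{m-k}[n/2^m]$. For $1\le i\le\nu$, put $Y_i=n^{-1/2}(S_{i2^k}-S_{(i-1)2^k})$ and
$$Z_i=\begin{cases}Y_i-\E(Y_i|\xi_{(i-1)2^k})&\text{if }b_k\le a_k,\\ Y_i-\E(Y_i|\xi_{i2^k})&\text{if }b_k>a_k.\end{cases}$$
In the first case $Z_1,\dots,Z_\nu$ are martingale differences. In the second case so are $Z_\nu,\dots,Z_1$. In both cases
$$\sum_{i=1}^\nu\|Y_i-Z_i\|_2\le\varepsilon_k\sqrt{n/2^k}\longrightarrow0 .$$
Fix $t\in[0,1]$. Since $\E(S_j^2)/j$ is bounded and $2^m/n\to0$,
\begin{equation}\label{approx}
\Big\|n^{-1/2}S_{[nt]}-\sum_{i\le\nu t}Z_i\Big\|_2\to0 .
\end{equation}
Group the $Y_i^2$ into runs of $2^{m-k}$ terms. The sum over one run is distributed as $2^mV_{k,m}/n$. So item (1) gives
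\begin{equation}\label{qv}
\sum_{i\le\nu t}Z_i^2\to\sigma^2t\quad\text{in }\Lb^1 .
\end{equation}
Using (\ref{qv}) at the points $t=j/l$, we get $\limsup_n\E\max_iZ_i^2\le\sigma^2/l$ for every $l\ge1$. Thus $\E\max_iZ_i^2\to0$.

Lemma \ref{mart}(3) now applies to $\sum_i\lambda(i/\nu)Z_i$ for every step function $\lambda$. With (\ref{approx}), this gives the convergence of the finite-dimensional distributions. The $Z_i$ are orthogonal, so (\ref{approx}) and (\ref{qv}) also give $\E(S_n^2)/n\to\sigma^2$.

If $b_k\to0$, we take $\varepsilon_k=b_k$ and always use the first definition of $Z_i$. Let $A_n\in\F_0$ with $\inf_n\Pb(A_n)>0$. Under $\Pb(\,\cdot\,|A_n)$ the $Z_i$ are still martingale differences, and all the convergences above persist. Passing to subsequences, it follows that
$$\E\big(\one_{A_n}\big(g(S_n/\sqrt n)-\E g(\sigma W_1)\big)\big)\to0$$
for every sequence $A_n\in\F_0$. This is item (3).
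\end{proof}

\subsection{A Burkholder-type inequality and the invariance principle}

\begin{theorem}\label{thburk}
Let $p>2$ and $X_1\in\Lb^p$. Then (\ref{burk}) holds for every integer $r\ge1$.
\end{theorem}

\begin{corollary}\label{wip}
Let $p>2$ and $X_1\in\Lb^p$. If the chain is ergodic and $\sum_ka_{k,p}b_{k,p}<\infty$, then $(n^{-1/2}S_{[nt]})_{0\le t\le1}$ converges in law to $\sigma W$ in $D[0,1]$.
\end{corollary}

\begin{remark}
Every stationary sequence is a functional of the Markov chain $\xi_t=(X_s)_{s\le t}$. Let $s=\max_{k\le r}2^{-k/2}\|S_{2^k}\|_p$. Bounding $a_{k,p}$ by $s$ in (\ref{burk}) gives $s\ll\|X_1\|_p+\sum_{k<r}b_{k,p}$, and then the same bound for the normalized maximum. This is the inequality of Peligrad, Utev and Wu (2007). For reversible chains, (\ref{burk}) replaces this $\ell^1$ norm of $(b_{k,p})$ by its $\ell^2$ norm.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thburk}]
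Let $s$ be as in the remark, and put
$$\Gamma=\|X_1\|_p^2+\sum_{k<r}a_{k,p}b_{k,p},\qquad\eta=\min(1/2,1-2/p).$$
For $0\le j<m\le r$, we have $V_{j+1,m}-V_{j,m}=2^{1-m}\sum_JS_J'S_J''$. Here $J$ runs over the consecutive blocks of length $2^{j+1}$ in $(0,2^m]$, and $S_J'$, $S_J''$ are the sums over the left and right halves of $J$. Let $\alpha_J$ and $\beta_J$ be the conditional expectations of $S_J'$ and $S_J''$ given the state at the midpoint of $J$. Then
$$S_J'S_J''=\alpha_J\beta_J+S_J'(S_J''-\beta_J)+(S_J'-\alpha_J)\beta_J .$$
By the Markov property, the second terms are martingale differences in $J$, and the third terms are reversed martingale differences. Each has $\Lb^{p/2}$ norm at most $2^{j+1}s^2$. Lemma \ref{mart}(1) with $q=p/2$ gives
$$\|V_{j+1,m}-V_{j,m}\|_{p/2}\ll a_{j,p}b_{j,p}+2^{-\eta(m-j)}s^2 .$$
Since $\|V_{0,m}\|_{p/2}\le\|X_1\|_p^2$, we get $\|V_{m-l,m}\|_{p/2}\ll\Gamma+2^{-\eta l}s^2$ for $1\le l\le m$.

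Next cut $(0,2^m]$ into $2^l$ blocks. Center each block sum given the state at its left end, or center each one given the state at its right end. Lemma \ref{mart}(1) with $q=p$ gives
$$2^{-m/2}\|S_{2^m}\|_p\ll\|V_{m-l,m}\|_{p/2}^{1/2}+2^{l/2}\min(a_{m-l,p},b_{m-l,p}).$$
The minimum is at most $\Gamma^{1/2}$. For $m<l$ we use the trivial bound $2^{-m/2}\|S_{2^m}\|_p\le2^{l/2}\|X_1\|_p$. Hence $s^2\ll2^l\Gamma+2^{-\eta l}s^2$ for every $l\ge1$. Taking $l$ large in terms of $p$, we get $s^2\ll\Gamma$.

Finally, Corollary 3 of Merlev\`ede and Peligrad (2013) states that
$$\Big\|\max_{1\le j\le2^r}|S_j|\Big\|_p\le\frac p{p-1}\Big(\|S_{2^r}\|_p+2^{r/p}\sum_{k=0}^{r-1}2^{-k/p}\|\E(S_{2^k}|\F_0)\|_p\Big).$$
Since $p>2$, the right side is $\ll2^{r/2}s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wip}]
Theorem \ref{clt} gives the finite-dimensional convergence. By Theorem \ref{thburk}, $n^{-1}\max_{j\le n}S_j^2$ is bounded in $\Lb^{p/2}$, hence uniformly integrable. For a stationary sequence this implies tightness [Billingsley (1968), Theorem 8.4].
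\end{proof}

\section{Applications and examples}\label{sec4}

In this section $X_t=f(\xi_t)$ with $f$ square integrable, and $Q^*$ is the adjoint of $Q$. Thus
$$\E(S_n|\xi_0)=\sum_{j=1}^nQ^jf(\xi_0),\qquad\E(S_n|\xi_n)=\sum_{j=0}^{n-1}Q^{*j}f(\xi_n).$$

\subsection{Relation with the classical conditions}

The operator $\sqrt{I-Q}$ is defined by the power series of $\sqrt{1-z}$.

\begin{corollary}\label{classical}
Let the chain be ergodic. All the conclusions of Theorem \ref{clt} hold under any one of the following assumptions:
\begin{enumerate}
\item conditions (\ref{fwd}) and (\ref{bwd});
\item $f\in\sqrt{I-Q}\,\Lb^2\cap\sqrt{I-Q^*}\,\Lb^2$;
\item $\sum_n\big(\|Q^nf\|_2^2+\|Q^{*n}f\|_2^2\big)<\infty$;
\item $b_k=O(k^{-\gamma})$ and $a_k=O(k^{-\gamma'})$, with $\gamma>0$ and $\gamma+\gamma'>1$;
\item condition (\ref{MW});
\item $Q$ is normal and (\ref{fwd}) holds.
\end{enumerate}
\end{corollary}

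Items (5) and (6) are the known theorems recalled in the Introduction. Items (1) to (4) appear to be new.

\begin{proof}
We check (\ref{prod}) and $b_k\to0$. The sequences $\|\E(S_n|\xi_0)\|_2$ and $\|\E(S_n|\xi_n)\|_2$ are subadditive. If $U_n\ge0$ and $U_{i+j}\le2(U_i+U_j)$, then
$$\sum_k2^{-kq}U_{2^k}\ll\sum_nn^{-1-q}U_n\qquad\text{for }q\in\{1/2,1\};$$
see the last lemma in the Appendix of Merlev\`ede and Peligrad (2013). Hence (\ref{fwd}), (\ref{bwd}) and (\ref{MW}) imply respectively $\sum b_k^2<\infty$, $\sum a_k^2<\infty$ and $\sum b_k<\infty$.

This settles item (1). Item (3) reduces to item (1) by Hardy's inequality, and item (4) is clear. In item (6), normality gives $|a_k-b_k|\le2^{1-k/2}\|f\|_2$.

For item (5), let $s_k=2^{-k/2}\|S_{2^k}\|_2$. Then $a_k\le s_k$ and $s_{k+1}^2\le s_k^2+a_kb_k$. So $s_{k+1}\le s_k+b_k/2$, and $(a_k)$ is bounded.

For item (2), note that
$$\sum_k2^{-k}|1-z|\,|1+z+\dots+z^{2^k-1}|^2\ll1\qquad\text{for }|z|=1 .$$
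Let $f=\sqrt{I-Q}\,g$. Passing to a unitary dilation of the contraction $Q$ and using the spectral theorem, we get $\sum_kb_k^2\ll\|g\|_2^2$. The same argument for $Q^*$ gives $\sum_ka_k^2<\infty$.
\end{proof}

\subsection{The Kipnis--Varadhan condition without reversibility}

For reversible chains, (\ref{fwd}) can also be written as the $H_{-1}$ condition
\begin{equation}\label{H}
|\langle f,g\rangle|^2\le C\,\langle g,(I-Q)g\rangle\qquad\text{for all }g\in\Lb^2,
\end{equation}
where $\langle\cdot,\cdot\rangle$ now denotes the scalar product for the invariant law. For any chain, (\ref{H}) yields a forward--backward martingale decomposition and tightness [Wu (1999), Cuny and Lin (2016)]. The CLT under (\ref{H}) is known with supplementary assumptions, such as sector conditions [Varadhan (1995), Sethuraman, Varadhan and Yau (2000), Komorowski, Landim and Olla (2012)]. We know of no earlier example showing that some supplementary assumption is needed. Ours is a series of finite queues, and it relies on a discrete analogue of the output theorem of Burke (1956).

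\begin{proposition}\label{counter}
There are a stationary ergodic Markov chain and a bounded function $f$ satisfying (\ref{H}) with the following property. The weak limit points of the laws of $S_n/\sqrt n$ include $\delta_0$, $N(0,4)$ and a nondegenerate law that is not Gaussian. In particular, no centering and norming make $S_n$ converge in law to $N(0,1)$.
\end{proposition}

\begin{proof}
For $L\ge2$, define a map $\Theta_L$ of $\{1,\dots,L\}\times\{-1,1\}$ into itself by
$$\Theta_L(s,e)=\begin{cases}(s+e,e)&\text{if }1\le s+e\le L,\\ (s,-e)&\text{otherwise.}\end{cases}$$
This map is a bijection. If $\Theta_L(s,e)=(s',e')$, then $e+e'=2(s'-s)$. Moreover $e'\ne e$ for exactly two of the $2L$ points.

Let $L_j=2^{4^j}$, and let $(e_t^0)_{t\in\mathbb Z}$ be independent symmetric signs. Consider the recursion
$$(s_t^j,e_t^j)=\Theta_{L_j}(s_{t-1}^j,e_t^{j-1}),\qquad j\ge1 .$$
For each $j$, the map $(s_{t-1}^1,\dots,s_{t-1}^j,e_t^0)\mapsto(s_t^1,\dots,s_t^j,e_t^j)$ is a bijection. So there is a stationary solution in which $s_t=(s_t^j)_{j\ge1}$ has independent uniform coordinates and is independent of $(e_u^0)_{u>t}$. For the same reason $(e_t^j)_{t\ge1}$ is a sequence of independent symmetric signs, and it is independent of $s_0^{j+1}$.

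Since $\Pb(e_t^j\ne e_t^{j-1})=1/L_j$, the limit $e_t^\infty=\lim_je_t^j$ exists almost surely. It is a symmetric sign independent of $s_t$. We take
$$\xi_t=(s_{t-1},e_t^0),\qquad f(\xi_t)=e_t^0-e_t^\infty .$$

\emph{Ergodicity.} Feed the system with a long run of signs $+1$. The first coordinate reaches $L_1$ and then emits $-1$ at each step. The second coordinate then reaches $1$ and emits $+1$, and so on. Hence a long enough run puts the first $j$ coordinates in a fixed position. Such runs occur almost surely in the past. So $(\xi_t)$ is a factor of $(e_t^0)$, and it is ergodic.

\emph{Condition (\ref{H}).} The sign $e_0^0$ is independent of $\xi_{-1}$, and the sign $e_0^\infty$ is independent of $\xi_1$. Therefore
$$\langle f,g\rangle=\E\big(e_0^0(g(\xi_0)-g(\xi_{-1}))\big)-\E\big(e_0^\infty(g(\xi_0)-g(\xi_1))\big).$$
Since $\|g(\xi_1)-g(\xi_0)\|_2^2=2\langle g,(I-Q)g\rangle$, condition (\ref{H}) holds with $C=8$.

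\emph{Limit points.} Let $U_n^j=e_1^j+\dots+e_n^j$. Then $S_n=U_n^0-U_n^\infty$ is a difference of two simple random walks, so $S_n/\sqrt n$ is tight. We have $|U_n^j+U_n^{j-1}|\le2L_j$, and hence
$$|U_n^j-(-1)^jU_n^0|\le4L_j,\qquad\Pb(U_n^\infty\ne U_n^j)\le2n/L_j^4 .$$
For $n=L_j^3$, it follows that $n^{-1/2}\big(S_n-(1-(-1)^j)U_n^0\big)\to0$ in probability. Even $j$ give the limit $\delta_0$, and odd $j$ give $N(0,4)$.

Now take $n=L_j^2$ with $j$ odd. Then $n^{-1/2}\big(S_n-(U_n^{j-1}-U_n^j)\big)\to0$ in probability. The difference $U_n^{j-1}-U_n^j$ vanishes when $L_j/3\le s_0^j\le2L_j/3$ and $\max_{t\le n}|U_t^{j-1}|<L_j/4$. It is at least $2L_j$ when $U_n^{j-1}\ge2L_j$. By Donsker's theorem, both events have probability bounded away from $0$. So every limit point along this subsequence has an atom at $0$ and charges $[2,\infty)$. The last assertion follows by convergence of types.
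\end{proof}

\subsection{A normal chain without the invariance principle}

The assumption $p>2$ cannot be dropped from Theorem \ref{thburk} or from Corollary \ref{wip}. Tower constructions like the next one are familiar; see Voln\'y and Samek (2000).

\begin{proposition}
There are an ergodic chain with unitary $Q$ and a function $f$ satisfying (\ref{prod}), with $\sigma=0$, such that $n^{-1/2}\max_{j\le n}|S_j|$ does not tend to $0$ in probability. Moreover (\ref{burk}) is false for $p=2$.
\end{proposition}

\begin{proof}
Let $\xi_t=\xi_0+t$, where $\xi_0$ has the Haar distribution on the $2$-adic integers. Put $N_j=2^{4^j}$, and let $|x|_j$ be the distance from $x$ to $0$ in $\mathbb Z/N_j\mathbb Z$. Define
$$g_j(x)=\sqrt{N_j}\,\frac{\log(1+|x|_j)}{\log N_j},\qquad f_j(x)=g_j(x+1)-g_j(x),\qquad f=\sum_{j\ge1}f_j .$$
Summing separately over $|x|_j\le2n$ and $|x|_j>2n$, we find
$$\|S_n(f_j)\|_2^2\ll\min(n,N_j)/(\log N_j)^2 .$$
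Hence $\sum_k2^{-k}\|S_{2^k}(f_j)\|_2^2\ll4^{-j}$. For this chain $a_k=b_k=2^{-k/2}\|S_{2^k}\|_2$. So $f$ is square integrable, (\ref{prod}) holds and $\sigma=0$.

On the other hand,
$$\max_{n\le N_j}|S_n(f_j)|\ge\tfrac12\max g_j\ge\tfrac13\sqrt{N_j}.$$
Thus the functions $f_j$ contradict (\ref{burk}) with $p=2$. The terms $f_i$ with $i<j$ change this maximum by at most $\sum_{i<j}\sqrt{N_i}=o(\sqrt{N_j})$. Since $\|f_i\|_1\le2N_i^{-1/2}$, the terms with $i>j$ change it by $o(1)$ in $\Lb^1$. Therefore $\Pb\big(\max_{n\le N_j}|S_n|\ge\sqrt{N_j}/4\big)\to1$.
\end{proof}

\section*{Appendix}

\begin{lemma}\label{elem}
Let $x,y,z>0$ and $\delta(x,y)=(x-y)^2/(x+y)$.
\begin{enumerate}
\item We have $\sqrt{(x^2+y^2)/2}-(x+y)/2\ge\delta(x,y)/5$ and $\delta(x,z)\le4\delta(x,y)+4\delta(y,z)$.
\item If $x>2y$, then $x\le6\delta(x,y)$. If $x>5y/4$, then $x\le50\delta(x,y)$. If $x\le2y$, then $(x-y)^2/y\le3\delta(x,y)$.
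\item We have $|x-z|\le2|y-z|+2|x^2-y^2|/z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference in item (1) equals $(x-y)^2/4$ divided by $\sqrt{(x^2+y^2)/2}+(x+y)/2$. This denominator is at most $5(x+y)/4$. The second claim holds because $\delta(x,y)$ lies between $(\sqrt x-\sqrt y)^2$ and $2(\sqrt x-\sqrt y)^2$. Item (2) is immediate.

For item (3), if $y\ge z/2$, then $|x-y|\le2|x^2-y^2|/z$. If $y<z/2$, then $|x-z|\le|x^2-z^2|/z\le|x^2-y^2|/z+z$, and $z\le2|y-z|$.
\end{proof}

The next lemma recalls classical facts. Items (1) and (2) are in Burkholder (1973), the case $q=1$ being due to Davis (1970). Item (3) is Theorem 2.3 of McLeish (1974).

\begin{lemma}\label{mart}
\begin{enumerate}
\item Let $q\ge1$, and let $d_1,\dots,d_n$ be martingale differences. Then
$$\Big\|\sum_id_i\Big\|_q\le C_q\Big\|\Big(\sum_id_i^2\Big)^{1/2}\Big\|_q\le C_q\,n^{\max(1/2,1/q)}\max_i\|d_i\|_q .$$
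\item Let $Y_i\ge0$, and let $(\mathcal A_i)$ be a filtration. Then $\|\sum_i\E(Y_i|\mathcal A_{i-1})\|_2\le2\|\sum_iY_i\|_2$.
\item Let $(Z_{n,i})$ be an array of martingale differences. Assume that $\E\max_iZ_{n,i}^2\to0$ and that $\sum_iZ_{n,i}^2$ converges in probability to a constant $s^2$. Then $\sum_iZ_{n,i}$ converges in law to $N(0,s^2)$.
\end{enumerate}
\end{lemma}

The last lemma is a conditional form of the variance computation in Peligrad (2020b). It allows us to avoid assuming that the powers of $T$ are ergodic.

\begin{lemma}\label{var}
Assume that the chain is ergodic and that (\ref{prod}) holds. Let $\mathcal I_k$ be the invariant $\sigma$-field of $T^{2^k}$, and let $v_k=2^{-k}\E(S_{2^k}^2|\mathcal I_k)$. Then $v_k$ converges in $\Lb^1$ to a constant $\sigma^2$, and $\sup_n\E(S_n^2)/n<\infty$.
\end{lemma}

\begin{proof}
Up to null sets, an $\mathcal I_k$-measurable variable is measurable for both $\F_t$ and $\G_t$, for every $t$. It is then conditionally independent of itself given $\xi_t$, so it is a function of $\xi_t$.

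Write $S_{2^{k+1}}=S'+S''$, where $S'=S_{2^k}$ and $S''=S'\circ T^{2^k}$. Comparing ergodic averages gives $\E(S'^2+S''^2|\mathcal I_{k+1})=2\E(S'^2|\mathcal I_k)$. By the first paragraph and the Markov property,
$$\E(S'S''|\mathcal I_{k+1})=\E\big(\E(S'|\xi_{2^k})\,\E(S''|\xi_{2^k})\,\big|\,\mathcal I_{k+1}\big).$$
Hence $\|v_{k+1}-v_k\|_1\le a_kb_k$, and $v_k$ has a limit $v$ in $\Lb^1$. In particular $2^{-k}\E S_{2^k}^2$ is bounded. The binary expansion of $n$ then shows that $\E(S_n^2)/n$ is bounded.

Finally, $T^{-1}\mathcal I_k=\mathcal I_k$, so that
$$\|v_k\circ T-v_k\|_1\le2^{-k}\|S_{2^k}^2\circ T-S_{2^k}^2\|_1\le2^{2-k}\|X_1\|_2\|S_{2^k}\|_2\longrightarrow0 .$$
Thus $v\circ T=v$, and $v$ is constant.
\end{proof}

\end{document}
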